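\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Open question}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{From transience to recurrence at density $d/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the frog model on the $d$-ary tree, random walkers wake the sleeping particles they meet, and these become random walkers in turn. With $\Poi(\mu)$ sleepers per vertex, the model passes from transience to recurrence at a density $\mu_c(d)$ that has been known only up to a constant factor. We prove that $\mu_c(d)=d/e-1/(2e(e-1))+o(1)$. For every $d\geq2$, we show that $\mu_c(d)$ is within an explicit additive constant of $d/e$ and that the critical model is transient.
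\end{abstract}

\maketitle

\section{Introduction}

We locate the phase transition of the frog model on $d$-ary trees up to an additive error that vanishes as the degree grows, and we decide what happens at the transition point.

Write $\T_d$ for the infinite rooted tree in which each vertex has $d$ children. One particle, or \emph{frog}, begins awake at the root $\varnothing$. Every other vertex holds an independent number of sleeping frogs, distributed as $\eta$. Awake frogs follow independent simple random walks and wake all frogs at the vertices they visit. A realization is \emph{recurrent} if the root receives infinitely many visits, and \emph{transient} otherwise. For any $d$ and $\eta$, recurrence has probability $0$ or $1$ \cite[Theorem~4]{HJJ17}.

On $\mathbb Z^d$, one frog per site suffices for recurrence in every dimension \cite{TW}. Trees are more delicate. Hoffman, Johnson and Junge showed that the one-per-site model is recurrent on $\T_2$ and transient on $\T_d$ for $d\geq5$ \cite{HJJ17}. For $\eta\sim\Poi(\mu)$, they found a critical value $\mu_c(d)$ with transience below it and recurrence above it, and they proved that $(d-1)^2/(4d)\leq\mu_c(d)\leq2(d+1)\log d$ \cite{HJJ16}. Johnson and Junge then removed the logarithm, obtaining
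\[
0.24\,d\leq\mu_c(d)\leq2.28\,d
\]
for large $d$ \cite{JJ16}. To our knowledge, these are the best previous estimates. Neither constant turns out to be the right one.

\begin{thm}\label{thm:main}
For every $d\geq2$, the frog model on $\T_d$ with $\Poi(\mu)$ frogs per site is a.s.\ transient at $\mu=\mu_c(d)$, and
\[
\frac de-(e-1)<\mu_c(d)<\frac de+6.
\]
As $d\to\infty$,
\[
\mu_c(d)=\frac de-\frac1{2e(e-1)}+o(1).
\]
\end{thm}

\begin{proof}
Proposition~\ref{prop:critical} treats the critical point, and Propositions~\ref{prop:rec} and~\ref{prop:trans} give the two bounds. The expansion is the case $\sigma^2=\mu$ of Theorem~\ref{thm:general}(a) below, since $\kappa(1/e)=-1/(2e(e-1))$.
\end{proof}

The expansion has a version for other initial configurations. Call $\eta$ \emph{sub-Poissonian} if it has finite mean $\mu$ and $\E z^\eta\leq e^{\mu(z-1)}$ for all $z\geq0$. Its variance $\sigma^2$ is then at most $\mu$. Poisson, Bernoulli and constant variables are sub-Poissonian, as are independent sums of them. Let
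\[
\kappa(\rho)=\frac{e^2\rho-2e+1}{2e(e-1)^2}.
\]

\begin{thm}\label{thm:general}
For each $\varepsilon>0$ there is a $d_0$ such that the following hold for all $d\geq d_0$.
\begin{enumerate}
\item[(a)] If $\eta$ is sub-Poissonian, the model is a.s.\ transient when $\mu\leq d/e+\kappa(\sigma^2/d)-\varepsilon$ and a.s.\ recurrent when $\mu\geq d/e+\kappa(\sigma^2/d)+\varepsilon$.
\item[(b)] For arbitrary $\eta$, the model is a.s.\ transient when $\E\eta\leq d/e+\kappa(0)-\varepsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is proven in Section~\ref{sec:constant}. For (b), we use the comparison theorem of Johnson and Junge \cite[Theorem~3 and Proposition~4]{JJ18}: if $\E z^\eta\geq\E z^{\eta'}$ on $(0,1)$, then transience for $\eta'$ implies transience for $\eta$. By convexity, this applies when $\eta'$ has mean $d/e+\kappa(0)-\varepsilon$ and is supported on two consecutive integers. This $\eta'$ is sub-Poissonian with variance at most $1/4$, so (a) with $\varepsilon/2$ gives transience.
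\end{proof}

The same two-point laws show that $\kappa(0)=-0.276\ldots$ is optimal in (b). Some hypothesis on $\eta$ is necessary for recurrence, since Johnson and Rolla have constructed transient configurations with arbitrarily large mean \cite{JR}.

The following heuristic explains the constant $1/e$. Suppose that $d$ is large and that a subtree, once entered, sends back $\lambda$ frogs on average. A visited vertex sends frogs to its children at the same rate as to its parent, so a fraction $1-e^{-\lambda}$ of its child subtrees are entered. Balancing arrivals and departures gives $d\lambda\approx\mu+d\lambda(1-e^{-\lambda})$. That is, $\mu/d\approx\lambda e^{-\lambda}$, which is at most $1/e$.

Our recurrence argument starts from the reduction to a star graph in \cite{HJJ16,JJ16} and the generating function comparisons in \cite{HJJ17,JJ18}. The earlier estimates followed one or two rounds of activation among the subtrees. We account for all rounds by exploring backward from the root. For transience, we replace the branching random walk of \cite{HJJ16}, which wakes new frogs on repeat visits, by a comparison that wakes each site only once. The constant term comes from an exact balance equation and a study of the fluctuations in it.

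\subsection*{Further questions}
Our results do not pin down the critical value for small $d$, where the upper bound in Theorem~\ref{thm:main} is weaker than those already known.

\begin{question}
What is $\mu_c(2)$? Does $\mu_c(d)$ have a full asymptotic expansion in powers of $1/d$?
\end{question}

The quantity $d/e+\kappa(0)$ is about $0.83$ for $d=3$ and $1.20$ for $d=4$. This agrees with the conjecture in \cite{HJJ17} that one frog per site is recurrent on $\T_3$ and transient on $\T_4$, but it does not prove it.

\begin{question}
Can the error in Theorem~\ref{thm:general} be controlled well enough to settle these two cases?
\end{question}

\section{Recurrence}\label{sec:rec}

From here on, $\eta$ is sub-Poissonian with mean $\mu>0$. We set up some notation and then outline the argument. Let $\varnothing'$ be the vertex to which the initial frog first jumps, and let $v_1,\ldots,v_d$ be its children. Write $\T_d(x)$ for the subtree rooted at $x$ and $|x|$ for the level of $x$. A walk from $x$ hits the root with probability $d^{-|x|}$.

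The \emph{stopped model} lives on $\{\varnothing\}\cup\T_d(\varnothing')$, with frogs absorbed when they reach $\varnothing$. It has \emph{depth} $n\in\{0,1,\ldots,\infty\}$ if we keep only the sleeping frogs at levels at most $n$. The walks themselves are not truncated. Take a sequence of additional independent frogs, awake at $\varnothing'$, and let $F_n(k)$ be the total number of frogs absorbed when the first $k$ of them are used. Then $F_n(0)=0$, and $F_n(k)$ is nondecreasing in $k$. It increases to $F_\infty(k)$ as $n\to\infty$, because each awakening is caused by a finite chain of frogs. Put
\[
f_n(k)=\E F_n(k),\qquad \lambda_n=f_n(1).
\]

Let $V_n$ be $F_n(1)$ conditioned on the additional frog never being absorbed, an event of probability $1-1/d$. Let $V=V_\infty$ and
\[
\phi(s)=\E(1-s)^V,\qquad 0<s\leq1,
\]
with $(1-s)^\infty=0$. The $0$--$1$ law has two consequences that we use repeatedly. If $\P[F_\infty(1)=0]>0$, then the frog model is a.s.\ transient. If the frog model is transient, then $V<\infty$ a.s., and so $\phi(s)>0$ for $s<1$.

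Define
\[
r=\frac{d-1}{d^2},\qquad w=e^{-\mu r},\qquad y=\sup_{0<s\leq dr}\phi(s)^{r/s}.
\]
Thus $0<y\leq1$ in the transient case. In Section~\ref{sec:graph} we bound $\phi$ by the probability that a vertex is unreachable in a random directed graph. In Section~\ref{sec:indep} we make the edges of this graph independent and deduce that transience forces
\begin{equation}\label{eq:series}
\sum_{j=0}^{d-1}a_jw^{j+1}\geq1,
\end{equation}
where $a_0=1$ and, for $j\geq1$,
\begin{equation}\label{eq:aj}
a_j=\binom{d-1}{j}y^{j(d-1-j)}\min\bigl\{(1-y^j)^j,\ (j+1)^{j-1}(1-y)^j\bigr\}.
\end{equation}
We compare \eqref{eq:series} with
\[
G(w)=\sum_{j\geq0}b_jw^{j+1},\qquad b_j=\frac{(j+1)^{j-1}}{j!\,e^j}.
\]
The classical identity $\sum_{k\geq1}k^{k-1}(xe^{-x})^k/k!=x$ for $0\leq x\leq1$ gives
\begin{equation}\label{eq:G}
G(w)=we^{G(w)/e}\quad(0\leq w\leq1),\qquad G(w_0)=1\quad\text{for }w_0=e^{-1/e}.
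\end{equation}

\begin{prop}\label{prop:rec}
If the frog model is transient, then $\mu<d/e+6$. Moreover, $y^d\to1/e$ along any sequence of transient models with $d\to\infty$ and $\mu/d\to1/e$.
\end{prop}

\begin{proof}
The first statement is a numerical consequence of \eqref{eq:series}; see Lemma~\ref{lem:numerical} in the Appendix. For the second, write $y=e^{-L/d}$ and pass to a subsequence along which $L\to\ell\in[0,\infty]$. The first term in the minimum in \eqref{eq:aj} gives
\begin{equation}\label{eq:binomial}
a_j\leq\P[\Bin(d-1,1-y^j)=j]\leq1.
\end{equation}
The second gives $\limsup a_j\leq b_j(\ell e^{1-\ell})^j$ for each fixed $j$, where $\ell e^{1-\ell}$ is read as $0$ if $\ell=\infty$. Since $w\to w_0<1$, we may pass to the limit in \eqref{eq:series} to obtain
\[
1\leq\sum_{j\geq0}b_j(\ell e^{1-\ell})^jw_0^{j+1}.
\]
Unless $\ell=1$, the right side is less than $G(w_0)=1$.
\end{proof}

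\subsection{A random directed graph}\label{sec:graph}
Fix $s\in(0,1]$. We build a graph $\Gamma_s$ on $\{0,1,\ldots,d,*\}$. Give each of $1,\ldots,d$ the \emph{weight} $r$, and give $*$ the weight $s/d$. These sum to at most $dr+1/d=1$. Place $\eta$ particles at $0$ and an independent $V$-distributed number at each of $1,\ldots,d$. Each particle independently picks a target in $\{1,\ldots,d,*\}$ with probability equal to its weight, and picks no target with the remaining probability. Draw an edge from each particle's location to its target. A vertex is \emph{reached} if there is a directed path to it from $0$ or $1$.

For a set of targets with total weight $\omega$, the probability that $i$ sends no edge into the set is
\begin{equation}\label{eq:avoid}
\phi(\omega)\quad\text{if }i\geq1,\qquad \E(1-\omega)^\eta\leq e^{-\mu\omega}\quad\text{if }i=0.
\end{equation}

\begin{lemma}\label{lem:graph}
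We have $\phi(s)\leq\P[*\text{ is not reached in }\Gamma_s]$.
\end{lemma}

\begin{proof}
A frog at $\varnothing'$ is eventually absorbed with probability $1/d$. Otherwise it leaves $\varnothing'$ for the last time through some $v_i$, and we say that its target is $i$. Each $i$ has probability $r$. Given that the target is $i$, the \emph{final segment} of the path, after the last visit to $\varnothing'$, is a walk from $v_i$ conditioned to avoid $\varnothing'$. Give each absorbed frog the target $*$ independently with probability $s$. Then $\phi(s)$ is the probability that no awakened frog has target $*$ in the model defining $V$.

By symmetry, suppose that the initial frog has target $1$. Run the frog model in $\T_d(v_1)$ started by its final segment alone, pausing frogs at $\varnothing'$. The number that arrive there is distributed as $V$. Reveal their targets and those of the $\eta$ frogs from $\varnothing'$. By the strong Markov property, these targets are independent of each other and of everything seen so far.

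Whenever a new target $i\in\{2,\ldots,d\}$ appears, select by a fixed rule one revealed frog with that target, and repeat the procedure in $\T_d(v_i)$ using its final segment. Neither this segment nor the frogs sleeping in $\T_d(v_i)$ have been examined, so we obtain an independent copy of $V$. This exploration has the law of the exploration of $\Gamma_s$ from $\{0,1\}$, and every frog it finds is awakened in the stopped model.
\end{proof}

\subsection{Making the edges independent}\label{sec:indep}
The replacement step in the next proof is Kuulasmaa's comparison for locally dependent random graphs \cite{K}.

\begin{lemma}
If $y>0$, then \eqref{eq:series} holds.
\end{lemma}

\begin{proof}
Let $s\leq dr$. Define $\Gamma_s'$ on the same vertices with independent edges, where an edge from $i$ to a target of weight $\omega$ is absent with probability $y^{\omega/r}$ if $i\geq1$ and $w^{\omega/r}$ if $i=0$. We change $\Gamma_s$ into $\Gamma_s'$ by replacing the edges out of one vertex $i$ at a time.

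Condition on the edges out of all other vertices. If the edges out of $i$ affect whether $*$ is reached, then $*$ is unreached exactly when $i$ sends no edge into $D$. Here $D$ is the set of targets, including $*$, that lead to $*$ without using edges out of $i$. If $i\geq1$, then $i\notin D$, so $D$ has weight $\omega\leq s/d+(d-1)r\leq dr$, and hence $\phi(\omega)\leq y^{\omega/r}$. By \eqref{eq:avoid}, no replacement decreases the probability that $*$ is unreached.

Let $I$ be the number of vertices in $\{1,\ldots,d\}$ reached in $\Gamma'_s$. Its law does not depend on $s$. By Lemma~\ref{lem:graph} and Jensen's inequality,
\[
\phi(s)\leq\E\bigl[(wy^I)^{s/(dr)}\bigr]\leq\bigl(\E[wy^I]\bigr)^{s/(dr)}.
\]
It follows that $y^d\leq\E[wy^I]$, which is the probability that $*$ is unreached in $\Gamma'_{dr}$.

Decompose this last event according to the set $J\subseteq\{2,\ldots,d\}$ of vertices that lead to $*$, and let $j=|J|$. No edge enters $J\cup\{*\}$ from outside, which has probability $w^{j+1}y^{(j+1)(d-j)}$. Independently, each vertex of $J$ must lead to $*$ within $J\cup\{*\}$. This requires each to have an edge to one of the $j$ others, which has probability $(1-y^j)^j$. It also requires a spanning tree directed toward $*$, which by Cayley's formula has probability at most $(j+1)^{j-1}(1-y)^j$. Sum over $J$ and divide by $y^d$, using $(j+1)(d-j)-d=j(d-1-j)$.
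\end{proof}

\subsection{The critical point}
In this subsection $\eta\sim\Poi(\mu)$. We show that $\phi(dr)$ is either zero or bounded away from zero, so that recurrence is an open condition on $\mu$.

\begin{lemma}\label{lem:power}
If $0<s\leq s'\leq1$, then $\phi(s)\leq\phi(s')^{s/s'}$. In particular, if $\P[V<\infty]>0$, then the frog model is a.s.\ transient.
\end{lemma}

\begin{proof}
Mark each sleeping frog whose path ends at $\varnothing$ with probability $s'$. Let $A$ be the set of nonroot vertices visited when the marked frogs are deleted, and let $W=\mu\sum_{x\in A}d^{-|x|}$. By Poisson thinning, the number of marked frogs starting in $A$ is $\Poi(s'W)$ given $A$. This number is zero if and only if no marked frog wakes, so $\phi(s')=\E e^{-s'W}$. Keeping each mark with probability $s/s'$ shows that $\phi(s)\leq\E e^{-sW}$, and Jensen's inequality gives the first claim. Taking $s'=1$, we see that $\P[V<\infty]>0$ implies $\P[V=0]>0$.
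\end{proof}

\begin{prop}\label{prop:critical}
For every $d\geq2$, the frog model is a.s.\ transient at $\mu=\mu_c(d)$.
\end{prop}

\begin{proof}
Take a union bound in Lemma~\ref{lem:graph} over the possible sets of reached vertices. By \eqref{eq:avoid},
\begin{equation}\label{eq:union}
\phi(s)\leq\sum_{k=1}^d\binom{d-1}{k-1}e^{-\mu s_k}\phi(s_k)^k,\qquad s_k=\frac sd+(d-k)r.
\end{equation}
Let $\mu_c/2\leq\mu<\mu_c$, and put $p=\phi(dr)$ and $q=\phi(r)$. Both are positive.

First take $s=r$. By Lemma~\ref{lem:power}, the term $k=d$ is at most $e^{-\mu r/d}q$. For $k<d$, H\"older's inequality gives $\phi(s_k)\leq\phi(r+r/d)\leq q^{1-\alpha}p^\alpha$, where $\alpha\in(0,1)$ solves $1-r-r/d=(1-r)^{1-\alpha}(1-dr)^\alpha$. Hence
\[
1-e^{-\mu r/d}\leq2^d(p/q)^\alpha.
\]
Since $\mu\geq\mu_c/2>0$, we get $q\leq Kp$ for a constant $K=K(d)$.

Next take $s=dr$, so that $s_k=(d-k+1)r$. The term $k=1$ is $e^{-\mu dr}p$, and the term $k=d$ is at most $q^d$. For $1<k<d$, Lemma~\ref{lem:power} gives $\phi(s_k)^k\leq p^{k(d-k+1)/d}\leq p^{1+1/d}$. Therefore
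\[
1-e^{-\mu dr}\leq K^dp^{d-1}+2^dp^{1/d}.
\]
So $p$ is bounded below by a positive constant on $[\mu_c/2,\mu_c)$.

Finally, $p$ is the decreasing limit of $\E(1-dr)^{V_n}$. Each of these is continuous in $\mu$, since it involves finitely many Poisson variables. Thus $p$ is upper semicontinuous and remains positive at $\mu_c$. Now apply Lemma~\ref{lem:power}.
\end{proof}

\section{Transience}\label{sec:trans}

The idea here is that a subtree returns no more frogs on average than it would if it received an independent Poisson number of visitors. We combine this with the fact that visitors after the first contribute little.

For $1\leq n<\infty$, let $h_n(j)$ be the expected number of frogs absorbed at depth $n$ when the frogs sleeping at $\varnothing'$ are replaced by $j$ awake ones. Thus $h_n(0)=0$, and $f_n(k)=\E h_n(\eta+k)$ for $k\geq1$. The concavity in the next lemma is of the kind exploited in \cite{JJ18}.

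\begin{lemma}\label{lem:concave}
The function $h_n$ is increasing and concave, and $f_n(k+1)-f_n(k)\leq\lambda_n/\mu$ for $k\geq1$. If $\eta$ is Poisson and $u_n=\E h_n(\eta)$, then $f_n(k)\leq u_n(1+k/\mu)$.
\end{lemma}

\begin{proof}
The $j$ awake frogs contribute $j/d$ to $h_n(j)$. Condition on the sleeping frogs and their paths. A given one wakes exactly when one of the $j$ frogs hits a certain set of vertices. This has probability $1-(1-\pi)^j$ for some $\pi\in[0,1]$, which is nondecreasing and concave in $j$.

It follows that $h_n(i+1)-h_n(i)\leq h_n(\eta+1)/(\eta+1)$ for all $i\geq\eta$. An increasing and a decreasing function of $\eta$ are negatively correlated, so
\[
\E\frac{h_n(\eta+1)}{\eta+1}\leq\lambda_n\E\frac1{\eta+1}=\lambda_n\int_0^1\E z^\eta\,dz\leq\frac{\lambda_n}\mu.
\]
In the Poisson case the left side equals $u_n/\mu$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:meanfield}
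Let $\eta\sim\Poi(\mu)$, let $u=u_{n+1}$, and let $N\sim\Poi(u)$. Then
\[
(d+1)u\leq\mu+d\,\E f_n(N).
\]
\end{lemma}

\begin{proof}
Run the stopped model of depth $n+1$ with no additional frog and with the frogs at $\varnothing'$ awake. Let $q(x)$ be the probability that $x$ is visited, with $q(\varnothing')=1$. All sums below are over levels $1,\ldots,n+1$. Whether $x$ is visited does not depend on the frogs sleeping there, so
\begin{equation}\label{eq:u}
u=\mu\sum_xq(x)d^{-|x|}=\frac\mu d+\mu\sum_{x\in\T_d(v_1)}q(x)d^{1-|x|}.
\end{equation}

Fix $x\in\T_d(v_1)$. For $z,z'\in\T_d(v_1)$, draw an arrow from $z$ to $z'$ if the path of some frog starting at $z$ hits $z'$ before $\varnothing'$. Let $B$ consist of $x$ and all vertices that lead to it along arrows. Fix a possible value $B_0$ of $B$, and let $\pi(B_0)$ be the probability that a walk from $v_1$ hits $B_0$ before $\varnothing'$. Divide the frogs starting outside $B_0$ into three types:
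\begin{enumerate}
\item those whose paths never hit $B_0$;
\item those whose paths hit $B_0$, but only after being at $\varnothing'$;
\item those whose paths hit $B_0$ before $\varnothing'$.
\end{enumerate}
These form independent Poisson processes. The event $\{B=B_0\}$ requires that there be no frogs of type 3, and otherwise depends only on frogs starting in $B_0$. It is therefore independent of types 1 and 2.

Let $A$ consist of $\varnothing'$ and the vertices visited when only frogs of type 1 are kept. Then $\P[z\in A]\leq q(z)$. On $\{B=B_0\}$, the vertex $x$ is visited only if a frog of type 2 starts in $A$. By symmetry, a stopped walk from $z$ makes the same expected number of jumps from $\varnothing'$ to $v_1$ as from $\varnothing'$ to $\varnothing$, namely $d^{-|z|}$. So it has type 2 with probability at most $d^{-|z|}\pi(B_0)$. By Jensen's inequality and \eqref{eq:u},
\[
\P[x\text{ is visited}\mid B=B_0]\leq1-\E\exp\Bigl(-\pi(B_0)\mu\sum_{z\in A}d^{-|z|}\Bigr)\leq1-e^{-u\pi(B_0)}.
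\]

Thus $q(x)\leq\tilde q(x):=\E[1-e^{-u\pi(B)}]$. This is the probability that $x$ is visited when $N$ frogs start at $v_1$ and all frogs are absorbed at $\varnothing'$. Consequently
\[
\E f_n(N)=\frac ud+\mu\sum_{x\in\T_d(v_1)}\tilde q(x)d^{1-|x|},
\]
and comparing with \eqref{eq:u} completes the proof.
\end{proof}

\begin{prop}\label{prop:trans}
For all $d\geq2$ and $0<x<d$,
\[
\mu_c(d)\geq x\log\frac{d}{x+d/x-1}.
\]
In particular, $\mu_c(d)>d/e-(e-1)$.
\end{prop}

\begin{proof}
Let $n\geq1$ and $u=u_{n+1}$. Since $u_n\leq u$ and $f_n(0)=0$, Lemma~\ref{lem:concave} gives $\E f_n(N)\leq u(1-e^{-u}+u/\mu)$. By Lemma~\ref{lem:meanfield},
\begin{equation}\label{eq:barrier}
1+de^{-u}\leq\frac\mu u+\frac{du}\mu
\end{equation}
for every $\mu>0$.

Suppose that the model is recurrent at density $\mu_0$. There $V=\infty$ a.s.\ by Lemma~\ref{lem:power}, so $\lambda_n\to\infty$, and $u_n\to\infty$ by Lemma~\ref{lem:concave}. Fix $n$ so that $u/\mu>1/x$ at $\mu=\mu_0$. By \eqref{eq:u}, the ratio $u/\mu$ is continuous in $\mu$ and tends to $1/d$ as $\mu\to0$. So $\mu=xu$ for some $\mu<\mu_0$. At that density, \eqref{eq:barrier} gives $u\geq\log(d/(x+d/x-1))$. Letting $\mu_0\downarrow\mu_c$ proves the first claim. For $x=d/e$, the bound is
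\[
\frac de\Bigl(1-\log\Bigl(1+\frac{e(e-1)}d\Bigr)\Bigr)>\frac de-(e-1).\qedhere
\]
\end{proof}

Taking $x=(d+1)/2$ and using $\log z>1-1/z$ shows that this improves on the bound $(d-1)^2/(4d)$ of \cite{HJJ16} for every $d\geq2$.

\section{The constant term}\label{sec:constant}

Write $c=1/e$ and $\beta=1/(1-c)$. Limits in this section are taken along a sequence of sub-Poissonian models with
\begin{equation}\label{eq:regime}
d\to\infty,\qquad\mu/d\to c,\qquad\sigma^2/d\to\rho,
\end{equation}
and the finite depth $n$ may vary arbitrarily along the sequence. We may assume that $d/3\leq\mu\leq d/2$.

The function $\psi_\lambda(t)=t-\lambda(1-e^{-t})$ is convex, vanishes at $0$, and tends to infinity. For $x>0$, let $\Theta(\lambda,x)$ be the unique positive solution of $\psi_\lambda(t)=x$. The map $\lambda\mapsto\Theta(\lambda,c)$ is strictly increasing, and its only fixed point is $1$. We will prove the following two descriptions of the step from depth $n$ to depth $n+1$.

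\begin{prop}\label{prop:first}
If $\lambda_n\leq2$ and $\lambda_n\to\lambda$, then $\lambda_{n+1}\to\Theta(\lambda,c)$, and $F_{n+1}(1)$ converges in law to $\Poi(\Theta(\lambda,c))$. Also, $h_{n+1}(j)\to\Theta(\lambda,x)$ whenever $j/d\to x\in(0,1)$.
\end{prop}

\begin{prop}\label{prop:second}
If $\lambda_n\to1$, then $\mu=d\,\psi_{\lambda_n}(\lambda_{n+1})+\kappa(\rho)+o(1)$.
\end{prop}

Before proving them, we show how they determine the threshold.

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
We may take $\varepsilon<1/2$, and we pass to subsequences freely.

Suppose there are recurrent models with $d\to\infty$ and $\mu\leq d/e+\kappa(\sigma^2/d)-\varepsilon$. If $\mu<d/e-1$, add independent Poisson many frogs to raise the mean to $d/e-1$. This preserves both properties, since $\kappa>-1/2$ on $[0,\infty)$. As $\sigma^2\leq\mu$, we may now assume \eqref{eq:regime}.

If $\lambda_n\leq1$ for all $n$, then $\E F_\infty(1)\leq1$. Since $\P[F_\infty(1)\geq2]>0$, this would give $\P[F_\infty(1)=0]>0$ and hence transience. As $\lambda_0=1/d$, we can therefore choose $n$ with $\lambda_n\leq1<\lambda_{n+1}$. By Proposition~\ref{prop:first}, any limit point $\lambda$ of $\lambda_n$ has $\Theta(\lambda,c)\geq1$, so $\lambda_n\to1$. Now $\psi_{\lambda_n}(\lambda_{n+1})\geq\psi_1(1)=c$, and Proposition~\ref{prop:second} gives $\mu\geq d/e+\kappa(\rho)-o(1)$, a contradiction.

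Suppose instead that there are transient models with $d\to\infty$ and $\mu\geq d/e+\kappa(\sigma^2/d)+\varepsilon$. By Proposition~\ref{prop:rec}, we may assume \eqref{eq:regime}, and $y^d\to1/e$. We claim that $\sup_n\lambda_n\leq2$ for large $d$. If not, choose $n$ with $\lambda_n\leq2<\lambda_{n+1}$. By Proposition~\ref{prop:first}, along a subsequence $F_{n+1}(1)$, and hence $V_{n+1}$, converges in law to $\Poi(\ell)$ for some $\ell\geq2$. By dominated convergence,
\[
\delta:=\sum_{k\geq0}\bigl(\P[\Poi(\ell)>k]-\P[V_{n+1}>k]\bigr)^+\to0.
\]
For all $s\in(0,1]$,
\[
\phi(s)\leq1-s\sum_{k\geq0}(1-s)^k\P[V_{n+1}>k]\leq e^{-\ell s}+\delta s\leq e^{-(\ell-\delta e^\ell)s}.
\]
Thus $\limsup y^d\leq e^{-2}$, and this contradiction proves the claim.

We can therefore choose $n$ with $\lambda_{n+1}-\lambda_n\leq d^{-2}$. Every limit point of $\lambda_n$ is a fixed point of $\Theta(\cdot,c)$, so $\lambda_n\to1$. Since
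\[
\psi_{\lambda_n}(\lambda_{n+1})\leq\lambda_{n+1}e^{-\lambda_{n+1}}+d^{-2}\leq c+d^{-2},
\]
Proposition~\ref{prop:second} gives $\mu\leq d/e+\kappa(\rho)+o(1)$, again a contradiction.
\end{proof}

\subsection{An exact recursion}
Let $F^{(1)},\ldots,F^{(d)}$ be copies of the process $(F_n(k))_{k\geq0}$, and let $N_0,\ldots,N_d$ be Poisson processes of rate one. Take all of these and $\eta$ to be independent. Define
\[
X_i(t)=N_i(t)-F^{(i)}(N_i(t)),\qquad S(t)=N_0(t)+\sum_{i=1}^dX_i(t),
\]
and let $T_j=\inf\{t:S(t)=j\}$. All upward jumps of $S$ have size one. We use the filtration generated by the Poisson processes, with $\eta$ and the $F^{(i)}$ known at time $0$.

\begin{lemma}\label{lem:queue}
For $k\geq1$, the variable $F_{n+1}(k)$ is distributed as $N_0(T_{\eta+k})$. Also, $h_{n+1}(j)=\E T_j$.
\end{lemma}

\begin{proof}
Consider the model defining $h_{n+1}(j)$. Which frogs wake depends only on their paths, so we may choose the order in which they move. Keep a queue of frogs at $\varnothing'$, initially of length $j$. In each round, remove one frog and let it take a step. If it steps to $\varnothing$, it is absorbed. If it steps to $v_i$, run it and all frogs woken as a consequence until they reach $\varnothing'$, or forever if they do not, and add the arrivals to the queue. There are finitely many frogs and each visits $\varnothing'$ finitely often, so the queue eventually empties.

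Each round starts with an unexamined piece of a walk from $\varnothing'$. By the strong Markov property, the steps out of $\varnothing'$ are i.i.d.\ uniform. Likewise, the successive walks entering each $\T_d(v_i)$, stopped at $\varnothing'$, are i.i.d. They are independent of these steps and of the sleeping frogs' paths up to their first visits to $\varnothing'$. So the first $k$ entries into $\T_d(v_i)$ produce $F^{(i)}(k)$ arrivals.

If rounds occur at rate $d+1$, the queue thus has length $j-S(t)$ until it empties at time $T_j$, and $N_0(T_j)$ frogs are absorbed. Taking $j=\eta+k$ gives the first claim. Optional stopping and monotone convergence give $\E N_0(T_j)=\E T_j$.
\end{proof}

If $\lambda_n\leq2$, then Lemma~\ref{lem:concave}, or $f_0(k)=k/d$ when $n=0$, gives
\begin{equation}\label{eq:increment}
0\leq f_n(k+1)-f_n(k)\leq6/d,\qquad k\geq1.
\end{equation}
We use this to obtain tail bounds that are uniform in the depth.

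\begin{lemma}\label{lem:tails}
There are absolute constants $\gamma>0$ and $d_1$ such that if $d\geq d_1$ and $\lambda_n\leq2$, then for all $j,k\geq0$ and $t\geq4$,
\begin{gather}
\E e^{F_n(k)}\leq e^{15+k/2},\label{eq:moment}\\
\P[T_j>t]\leq e^{(j-d)^+-\gamma dt},\qquad\P[T_{\eta+k}>t]\leq2e^{k-\gamma dt}.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
We use induction on $n$, recalling that $\lambda_n$ is nondecreasing. For $n=0$, \eqref{eq:moment} holds because $F_0(k)\sim\Bin(k,1/d)$.

Assume \eqref{eq:moment} and $\lambda_n\leq2$. Then
\[
\E e^{-X_1(t)}\leq e^{15}\E e^{-N_1(t)/2}\leq e^{15-t/3}.
\]
As $X_1\leq N_1$, it follows that $\E e^{|X_1(4)|}$ is bounded by an absolute constant. By \eqref{eq:increment}, $\E X_1(4)\geq2-24/d\geq3/2$ for $d\geq48$. Taylor's theorem then gives an absolute $\theta\in(0,1]$ with $\E e^{-\theta X_1(4)}\leq e^{-5\theta/4}$. If $T_j>t$, then $\sum_iX_i(t)<j$, so Markov's inequality yields
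\[
\P[T_j>4]\leq e^{(j-d)^+-\theta d/4},\qquad\P[T_j>t]\leq e^{(j-d)^++16d-dt/3}.
\]
Use the first bound for $4\leq t\leq96$ and the second for $t\geq96$. This proves the first part of \eqref{eq:tail} with $\gamma=\theta/384$. The second part follows from $\E e^{(\eta-d)^+}\leq1+e^{(e-1)\mu-d}\leq2$.

Now let $T=T_{\eta+k}$. By \eqref{eq:tail}, $T$ is stochastically at most $4+(k+1)/(\gamma d)$ plus an exponential variable of rate $\gamma d$. Hence $\E e^{7T}\leq e^{30+k}$ once $\gamma d\geq14$. Since $e^2-1<7$, the process $e^{2N_i(t)-7t}$ is a supermartingale, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:NT}
\E e^{N_i(T)}\leq\bigl(\E e^{2N_i(T)-7T}\bigr)^{1/2}\bigl(\E e^{7T}\bigr)^{1/2}\leq e^{15+k/2}.
\end{equation}
By Lemma~\ref{lem:queue}, the case $i=0$ is \eqref{eq:moment} for $n+1$.
\end{proof}

In particular, $\E F_n(k)^p\leq C_p(1+k)^p$ for every $p\geq1$. From now on let $\tau=T_{\eta+1}$, so that $\E\tau=\lambda_{n+1}$.

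\begin{proof}[Proof of Proposition~\ref{prop:first}]
By \eqref{eq:increment}, $\E F^{(1)}(N_1(t))\to\lambda(1-e^{-t})$. By Chebyshev's inequality, $d^{-1}\sum_iN_i(t)$ and $d^{-1}\sum_iF^{(i)}(N_i(t))$ converge in probability to $t$ and $\lambda(1-e^{-t})$. Both are monotone in $t$, so $S/d\to\psi_\lambda$ in probability, uniformly on compact sets.

The function $\psi_\lambda$ is less than $x$ before $\Theta(\lambda,x)$ and greater than $x$ afterward. Hence $T_j\to\Theta(\lambda,x)$ in probability. Since $\eta/d\to c$ in probability, we also have $\tau\to\Theta(\lambda,c)$. The means converge by \eqref{eq:tail}. Finally, $N_0(\tau)=N_0(\Theta(\lambda,c))$ with probability tending to one.
\end{proof}

\subsection{Fluctuations}
Assume for the rest of the section that $\lambda_n\to1$. Then $n\geq1$ eventually. Proposition~\ref{prop:first} shows that $\lambda_{n+1}\to1$. Applied at depth $n-1$ along subsequences, it shows that $\lambda_{n-1}\to1$ and that $F_n(1)$ converges in law to $\Poi(1)$.

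Define
\[
U(t)=\sum_{i=1}^d\one\{N_i(t)=0\},\qquad
R(t)=\sum_{i=1}^d\bigl(F^{(i)}(N_i(t))-F^{(i)}(1)\bigr)\one\{N_i(t)\geq1\}.
\]
These count the unentered subtrees and the frogs returned because of repeat entries. The event $\{N_i(\tau)\geq1\}$ says that $S$ stays below $\eta+1$ before the first jump of $N_i$, so it is independent of $F^{(i)}$. Taking expectations in $S(\tau)=\eta+1$ therefore gives the balance equation
\begin{equation}\label{eq:balance}
\mu+1=(d+1)\lambda_{n+1}-\lambda_n\bigl(d-\E U(\tau)\bigr)-\E R(\tau).
\end{equation}
We must find $\E U(\tau)$ and $\E R(\tau)$ up to $o(1)$.

Let $m(t)=\E S(t)$. By \eqref{eq:increment}, uniformly on $[0,4]$,
\begin{equation}\label{eq:slope}
\frac{m'(t)}d=1+\frac1d-\E\bigl[f_n(N_1(t)+1)-f_n(N_1(t))\bigr]\to1-e^{-t}.
\end{equation}
So there are times $t_*\to1$ with $m(t_*)=\mu+1$. Define the centered variables
\[
\xi=\frac{\eta+1-S(t_*)}{\sqrt d},\qquad\zeta=\frac{U(t_*)-de^{-t_*}}{\sqrt d}.
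\]
Call an event \emph{overwhelming} if its complement has probability $O(d^{-p})$ for every $p$. The sub-Poissonian bound at $z=e^{\pm1/\sqrt d}$ shows that $\E e^{|\eta-\mu|/\sqrt d}$ is bounded. In particular, $\{|\eta-\mu|\leq d^{0.6}\}$ is overwhelming.

\begin{lemma}\label{lem:linear}
We have $\tau-t_*=O(d^{-0.4})$ on an overwhelming event. For every $p<\infty$, the variables $\xi$ and $\zeta$ are bounded in $L^p$, and
\[
\sqrt d\,(\tau-t_*)-\beta\xi\to0,\qquad\frac{U(\tau)-de^{-t_*}}{\sqrt d}-(\zeta-c\beta\xi)\to0\qquad\text{in }L^p.
\]
\end{lemma}

\begin{proof}
Let $Y_i(t)$ be any one of $N_i(t)$, $F^{(i)}(N_i(t))$ and $\one\{N_i(t)\geq1\}$. Each is nondecreasing and changes only when $N_i$ jumps. So for $p\geq1$ and $0\leq s\leq t\leq4$,
\[
\E(Y_i(t)-Y_i(s))^p\leq C_p\E\bigl[(1+N_i(t))^p(N_i(t)-N_i(s))\bigr]\leq C_p'(t-s).
\]
Rosenthal's inequality \cite{R} states that for i.i.d.\ centered $W_i$ and $p\geq2$,
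\[
\E\Bigl|\sum_{i=1}^dW_i\Bigr|^p\leq C_p\bigl((d\,\E W_1^2)^{p/2}+d\,\E|W_1|^p\bigr).
\]
Hence, if $t-s\geq1/d$, the centered increment of $\sum_iY_i$ over $(s,t]$ has $L^p$ norm $O(\sqrt{d(t-s)})$. This shows that $\xi$ and $\zeta$ are bounded in $L^p$.

Write $\bar S(t)=S(t)-m(t)$ and $\bar U(t)=U(t)-de^{-t}$. Apply Markov's inequality with large $p$, and take a union bound over the $O(d^2)$ pairs $s,t\in d^{-1}\mathbb Z\cap[0,4]$. Between adjacent grid points, each $\sum_iY_i$ is monotone and its mean changes by $O(1)$. We conclude that on an overwhelming event,
\begin{equation}\label{eq:modulus}
|\bar S(t)-\bar S(s)|+|\bar U(t)-\bar U(s)|\leq Cd^{0.1}\bigl(1+\sqrt{d|t-s|}\bigr)\quad\text{for all }s,t\in[0,4].
\end{equation}

Intersect this with the overwhelming events $\{\tau\leq4\}$ and $\{|\eta-\mu|\leq d^{0.6}\}$. On the intersection,
\[
m(\tau)-m(t_*)=\eta-\mu-\bar S(\tau)=O(d^{0.6}),
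\]
so $\tau-t_*=O(d^{-0.4})$ by \eqref{eq:slope}. Then \eqref{eq:modulus} shows that $\bar S$ and $\bar U$ change by $O(d^{0.4})$ between $t_*$ and $\tau$. Therefore
\begin{align*}
(1-c+o(1))\,d(\tau-t_*)&=\sqrt d\,\xi+O(d^{0.4}),\\
U(\tau)-de^{-t_*}&=\sqrt d\,\zeta-(c+o(1))\,d(\tau-t_*)+O(d^{0.4}),
\end{align*}
with error terms uniform on the event. This gives the stated convergence there. The complement contributes $o(1)$ by the Cauchy--Schwarz inequality, since all the variables involved have $L^{2p}$ norms at most polynomial in $d$.
\end{proof}

\begin{lemma}\label{lem:U}
We have $\E U(\tau)-de^{-\lambda_{n+1}}\to\frac12c\beta^2(\rho+2-2c-c^2)-\beta c^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:increment} and \eqref{eq:moment}, $X_1(t_*)$ converges in law and with all moments to $X=(N-F)\one\{N\geq1\}$, where $N$ and $F$ are independent $\Poi(1)$ variables. We have $\E X=c$ and $\E X^2=2-2c$. Also, $X_1(t_*)$ vanishes when $N_1(t_*)=0$. Hence
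\begin{equation}\label{eq:cov}
\E\xi^2\to\rho+\Var X=\rho+2-2c-c^2,\qquad\E[\xi\zeta]=e^{-t_*}\E X_1(t_*)\to c^2.
\end{equation}

Let $Z=\sqrt d\,(\tau-\lambda_{n+1})$. Since $Z$ and $\xi$ are centered, Lemma~\ref{lem:linear} shows that $Z-\beta\xi\to0$ in every $L^p$. The process $e^tU(t)$ is a martingale. Up to time $\tau$ it is bounded by $de^\tau$, which is integrable by \eqref{eq:tail}. So $\E[e^\tau U(\tau)]=d$, and
\[
de^{-\lambda_{n+1}}=\E\bigl[e^{Z/\sqrt d}\,U(\tau)\bigr]
=\E U(\tau)+\E\Bigl[Z\,\frac{U(\tau)-de^{-t_*}}{\sqrt d}\Bigr]+\frac12\E\Bigl[Z^2\,\frac{U(\tau)}d\Bigr]+o(1).
\]
Here the Taylor remainder is at most $d^{-1/2}\E[|Z|^3e^{|\tau-\lambda_{n+1}|}]$, which tends to zero by \eqref{eq:tail}. By Lemma~\ref{lem:linear}, the second and third terms on the right sum to
\[
\E[\beta\xi(\zeta-c\beta\xi)]+\tfrac12c\beta^2\E\xi^2+o(1)=\beta\,\E[\xi\zeta]-\tfrac12c\beta^2\E\xi^2+o(1).
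\]
Now apply \eqref{eq:cov}.
\end{proof}

\begin{lemma}\label{lem:R}
We have $\E R(\tau)\to\beta c$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:first} at depth $n-1$, we have $h_n(\lfloor xd\rfloor)\to\Theta(1,x)$ for $x\in(0,1)$. The limit has derivative $1/\psi_1'(1)=\beta$ at $x=c$. Since $h_n$ is concave, its increments lie between the slopes of chords on either side. It follows that
\[
d\bigl(h_n(j+1)-h_n(j)\bigr)\to\beta\qquad\text{uniformly for }|j-\mu|\leq2d^{0.6}.
\]
All increments of $h_n$ are at most $h_n(1)\leq\lambda_n$, and $\{|\eta-\mu|\leq d^{0.6}\}$ is overwhelming. Thus $d(f_n(k+1)-f_n(k))\to\beta$ for each fixed $k\geq1$. By \eqref{eq:increment} and dominated convergence, for fixed $t$,
\[
\E R(t)=\sum_{k\geq1}d\bigl(f_n(k+1)-f_n(k)\bigr)\P[N_1(t)>k]\to\beta(t-1+e^{-t}).
\]

Fix $\delta\in(0,1)$. As $R$ is nondecreasing, $R(1-\delta)\leq R(\tau)\leq R(1+\delta)$ on an overwhelming event. All three variables have $L^2$ norm $O(d)$. For $R(\tau)$ this follows from \eqref{eq:NT}, because $S(\tau)>0$ implies $R(\tau)\leq\sum_{i=0}^dN_i(\tau)$. So the same inequalities hold for the expectations up to $o(1)$. Let $d\to\infty$ and then $\delta\to0$.
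\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Rearranging \eqref{eq:balance},
\[
\mu-d\,\psi_{\lambda_n}(\lambda_{n+1})=(\lambda_{n+1}-1)+\lambda_n\bigl(\E U(\tau)-de^{-\lambda_{n+1}}\bigr)-\E R(\tau).
\]
By Lemmas~\ref{lem:U} and~\ref{lem:R}, the right side tends to
\[
\tfrac12c\beta^2(\rho+2-2c-c^2)-\beta c(1+c)=\tfrac12c\beta^2(\rho-2c+c^2)=\kappa(\rho).\qedhere
\]
\end{proof}

\section*{Appendix}

\begin{lemma}\label{lem:numerical}
If \eqref{eq:series} holds for some $y\in(0,1]$, then $\mu<d/e+6$.
\end{lemma}

\begin{proof}
Put $D=d-1$. For $0<j<D$, the probability $\P[\Bin(D,p)=j]$ is largest at $p=j/D$. At that value, the probabilities of $j+1$ and $j-1$ are $j/(j+1)$ and $(D-j)/(D-j+1)$ times as large. Both ratios are at least $1/2$, so \eqref{eq:binomial} gives $a_j\leq1/2$. Also $a_D\leq1$.

Suppose first that $d\leq29$. At $w=2-\sqrt2>1/2$, the sum in \eqref{eq:series} is at most
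\[
w+\frac12\sum_{k=2}^{d-1}w^k+w^d<w+\frac{w^2}{2(1-w)}=1.
\]
Hence $\mu r<-\log(2-\sqrt2)<0.535$. Since $1/r\leq d+2$, we get $\mu<0.535(d+2)<d/e+6$.

Now let $d\geq30$. We claim that
\begin{equation}\label{eq:ab}
a_j\leq b_j+\frac{j(j+1)}{4D},\qquad0\leq j\leq D.
\end{equation}
This is clear for $j=0$, and it follows from the bounds above if $j=D$ or $j(j+1)\geq2D$. In the remaining cases, let $M_i=D-\sum_{l=i+1}^jl$ for $0\leq i\leq j$, so that $0<M_i\leq D-j+i$. Using $(1-y)y^{D-j}\leq1/(e(D-j))$ in \eqref{eq:aj}, we find that
\[
b_j\geq a_j\prod_{i=1}^j\Bigl(1-\frac i{D-j+i}\Bigr)\geq a_j\prod_{i=1}^j\frac{M_{i-1}}{M_i}=a_j\Bigl(1-\frac{j(j+1)}{2D}\Bigr).
\]
Together with $a_j\leq1/2$, this proves \eqref{eq:ab}.

Write $\mu r=1/e+\delta$, so that $w=w_0e^{-\delta}$. We show that $\delta\leq5.2/D$, for which we may assume $\delta>0$. Let $x=1-G(w)\in(0,1)$. By \eqref{eq:series} and \eqref{eq:ab},
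\[
x\leq\sum_{j\geq1}\frac{j(j+1)}{4D}w^{j+1}\leq\frac{e^{-2\delta}w_0^2}{2D(1-w_0)^3}\leq\frac{8.22\,e^{-2\delta}}D.
\]
On the other hand, \eqref{eq:G} gives $\delta=-\log(1-x)-x/e$. Since $\beta=e/(e-1)<2$,
\[
\beta\delta=x+\beta\sum_{k\geq2}\frac{x^k}k\leq\frac x{1-x}.
\]
Thus $x\geq\beta\delta/(1+\beta\delta)\geq\beta\delta e^{-2\delta}$. Combining the two bounds on $x$ gives $\delta\leq8.22/(\beta D)\leq5.2/D$. Finally,
\[
\mu=\frac{d^2}{d-1}\Bigl(\frac1e+\delta\Bigr)\leq\frac de+\frac{30}{29e}+5.2\Bigl(\frac{30}{29}\Bigr)^2<\frac de+6.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{HJJ16}
C.~Hoffman, T.~Johnson and M.~Junge, From transience to recurrence with Poisson tree frogs, \emph{Ann. Appl. Probab.} \textbf{26} (2016), 1620--1635.

\bibitem{HJJ17}
C.~Hoffman, T.~Johnson and M.~Junge, Recurrence and transience for the frog model on trees, \emph{Ann. Probab.} \textbf{45} (2017), 2826--2854.

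\bibitem{JJ16}
T.~Johnson and M.~Junge, The critical density for the frog model is the degree of the tree, \emph{Electron. Commun. Probab.} \textbf{21} (2016), no.~82.

\bibitem{JJ18}
T.~Johnson and M.~Junge, Stochastic orders and the frog model, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} (2018); arXiv:1602.04411.

\bibitem{JR}
T.~Johnson and L.~T.~Rolla, Sensitivity of the frog model to initial conditions, \emph{Electron. Commun. Probab.} \textbf{24} (2019); arXiv:1809.03082.

\bibitem{K}
K.~Kuulasmaa, The spatial general epidemic and locally dependent random graphs, \emph{J. Appl. Probab.} \textbf{19} (1982), 745--758.

\bibitem{R}
H.~P.~Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, \emph{Israel J. Math.} \textbf{8} (1970), 273--303.

\bibitem{TW}
A.~Telcs and N.~C.~Wormald, Branching and tree indexed random walks on fractals, \emph{J. Appl. Probab.} \textbf{36} (1999), 999--1011.

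\end{thebibliography}

\end{document}
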